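\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Viscosity solutions of non-monotone integral-partial differential equations: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamad\`ene proved that the system of integral-partial differential equations (IPDEs) attached to a Markovian backward stochastic differential equation (BSDE) with jumps has a unique viscosity solution, for any L\'evy measure and with no monotonicity in the non-local term. We give a short proof under the same assumptions. The earlier proofs truncate the L\'evy measure and need $L^p$ bounds on the jump component of the BSDE. We replace these two steps by a comparison of individual jumps and one weighted $L^2$ estimate.
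\end{abstract}

\noindent\textbf{AMS Classification subjects}: 35D40; 35R09; 60H30.

\smallskip
\noindent\textbf{Keywords}: Non-local parabolic system; Viscosity solution; BSDE with jumps; Infinite L\'evy measure.

\section{Introduction}
This paper is about the following system on $[0,T]\times\R^k$, with unknown $u=(u^1,\dots,u^m)$:
\begin{equation}\label{ipde}
\begin{cases}
-\partial_tu^i-\cL u^i-h^{(i)}(t,x,u,\sigma^\top Du^i,B_iu^i)=0,\\
u^i(T,\cdot)=g^i,\qquad i=1,\dots,m.
\end{cases}
\end{equation}
Given a L\'evy measure $\lambda$ on $E=\R^\ell\setminus\{0\}$, the operators are
\begin{gather*}
\delta v(t,x)(e)=v(t,x+\beta(t,x,e))-v(t,x),\qquad B_iv=\int_E\gamma_i\,\delta v\,d\lambda,\\
\cL v=b\cdot Dv+\tfrac12\mathrm{Tr}(\sigma\sigma^\top D^2v)+\int_E(\delta v-\beta\cdot Dv)\,d\lambda .
\end{gather*}
Let $X$ be the jump-diffusion generated by $\cL$. The solution $(Y,Z,U)$ of the associated BSDE satisfies $Y_s=u(s,X_s)$ for a continuous function $u$. Barles, Buckdahn and Pardoux \cite{BBP} showed that this function is the only viscosity solution of \eqref{ipde} when $\gamma_i\ge0$ and $h^{(i)}$ is non-decreasing in its last argument. These monotonicity conditions were removed by Hamad\`ene and Morlais \cite{HM} for finite $\lambda$, and by Hamad\`ene \cite[Theorem 4.2]{H} for infinite $\lambda$. The last result is the one we reprove.

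We keep the scheme of \cite{HM,H}, which is to freeze $B_iu^i$ and regard it as a given function of $(t,x)$. It requires two facts:
\begin{itemize}
\item[(a)] $u$ is locally Lipschitz in $x$, so that $B_iu^i$ makes sense;
\item[(b)] $U_s=\delta u(s,X_s)$, and the analogous identity holds for the frozen equations.
\end{itemize}
These facts take up most of \cite{H}. There, (a) rests on $L^p$ bounds for $U$, obtained by a contraction on short time intervals. For (b), the measure $\lambda$ is truncated, the result of \cite{HM} is applied, and the truncated forward and backward equations are shown to converge. Uniqueness needs a second truncation argument, because the frozen generator is only known to be continuous in $x$. The recent extension by Hamad\`ene, Shi and Wu \cite{HSW} quotes the $L^p$ bounds from the literature and keeps the truncation. Related obstacle problems are studied in \cite{S,HMN}.

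We obtain (a) and (b) from two observations. First, the usual $L^2$ estimate for BSDEs survives multiplication by any adapted non-decreasing process. Taking for this process the running maximum of the distance between two trajectories gives (a). Second, the two sides of (b), with $X_{s-}$ in place of $X_s$, both equal the jump of $Y$ at each atom of the Poisson measure, and this forces them to agree almost everywhere. Only continuity of $u$ is used, so one lemma serves for both existence and uniqueness.

Both observations have antecedents. Random weights in BSDE estimates appear in \cite{EH}, and our use of them is close to the Garsia--Neveu lemma. Comparing jumps is the idea of \cite[Proposition 3.1]{HM}. There the jumps are summed before they are compared, which is why $\lambda$ has to be finite; we do not sum them. Bandini and Russo \cite{BR1,BR2} identify $U$ for much more general random measures, when $u$ is $C^{0,1}$ or, in a purely discontinuous setting, when the jumps of $Y$ are summable.

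Section 2 gives the assumptions and the classical results we use. Section 3 proves (a) and (b), and Section 4 deduces the theorem. Section 5 notes that the proof covers more general non-local terms. The Appendix gives an alternative to the argument of Section 4 that does not quote the viscosity theory of \cite{BBP}.

\section{Framework and known results}
Let $W$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson random measure with intensity $ds\,\lambda(de)$, where $\int_E(1\wedge|e|^2)\lambda(de)<\infty$. We use their augmented filtration and put $\tilde\mu=\mu-ds\,\lambda(de)$. The norm of $L^2(\lambda)$ is $\|\cdot\|$, and $C$ is a constant that may change from line to line.

Let $\Pi_g^c$ be the set of continuous functions $[0,T]\times\R^k\to\R^m$ of polynomial growth. Let $\cU$ be the set of $v\in\Pi_g^c$ such that, for some $C$ and $n$,
\[
|v(t,x)-v(t,x')|\le C(1+|x|^n+|x'|^n)|x-x'|\qquad\text{for all }t,x,x'.
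\]
The assumptions are those of \cite{H}. All the data are Borel. For some $p\ge1$, with $\rho(x,x')=(1+|x|^p+|x'|^p)|x-x'|$, the following hold.
\begin{itemize}
\item[\textbf{(H0)}] The functions $b$, $\sigma$ and $\beta(\cdot,\cdot,e)$, with values in $\R^k$, $\R^{k\times d}$ and $\R^k$, are continuous in $(t,x)$. The first two are Lipschitz in $x$ uniformly in $t$, and
\[|\beta(t,x,e)|\le C(1\wedge|e|),\qquad|\beta(t,x,e)-\beta(t,x',e)|\le C(1\wedge|e|)|x-x'|.\]
\item[\textbf{(H1)}] $|g(x)-g(x')|\le C\rho(x,x')$.
\item[\textbf{(H2)}] The real functions $h^{(i)}$ and $\gamma_i$ are continuous in $t$, and
\begin{gather*}
|h^{(i)}(t,x,y,z,q)-h^{(i)}(t,x',y',z',q')|\le C\big(\rho(x,x')+|y-y'|+|z-z'|+|q-q'|\big),\\
|\gamma_i(t,x,e)|\le C(1\wedge|e|),\qquad|\gamma_i(t,x,e)-\gamma_i(t,x',e)|\le C(1\wedge|e|)\rho(x,x').
\end{gather*}
\end{itemize}
For $\zeta\in L^2(\lambda)$ put $f^{(i)}(t,x,y,z,\zeta)=h^{(i)}\big(t,x,y,z,\int_E\gamma_i(t,x,e)\zeta(e)\lambda(de)\big)$. This function is continuous, by dominated convergence. As in \cite{HSW}, the Cauchy--Schwarz inequality gives a constant $L$ such that
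\begin{multline}\label{lip}
|f^{(i)}(t,x,y,z,\zeta)-f^{(i)}(t,x',y',z',\zeta')|\\
\le L\big(\rho(x,x')(1+\|\zeta\|)+|y-y'|+|z-z'|+\|\zeta-\zeta'\|\big).
\end{multline}

Let $X=X^{t,x}$ be the solution on $[t,T]$ of
\[
dX_s=b(s,X_s)ds+\sigma(s,X_s)dW_s+\int_E\beta(s,X_{s-},e)\tilde\mu(ds,de),\qquad X_t=x.
\]
For every $n\ge2$ it satisfies the standard bounds \cite{FK}
\begin{equation}\label{mom}
\E\sup_s|X^{t,x}_s|^n\le C_n(1+|x|^n),\qquad\E\sup_s|X^{t,x}_s-X^{t,x'}_s|^n\le C_n|x-x'|^n.
\end{equation}
We say that $(Y,Z,U)$ \emph{has driver} $F$ on $[t,T]$ if
\[
dY_s=-F_s\,ds+Z_s\,dW_s+\int_EU_s(e)\tilde\mu(ds,de),
\]
where $Y$ is $\R^m$-valued, adapted and c\`adl\`ag, $Z$ is progressive, $U$ is predictable, and
$\E\big[\sup_s|Y_s|^2+\int_t^T(|Z_s|^2+\|U_s\|^2)ds\big]<\infty$.

A \emph{generator} is a family $G=(G^{(i)})_{i\le m}$ of continuous real functions of $(t,x,y,z,\zeta)$ that are Lipschitz in $(y,z,\zeta)$ uniformly in $(t,x)$, with $G(\cdot,\cdot,0,0,0)\in\Pi_g^c$. A solution of BSDE$(G)$ from $(t,x)$ is a triple with $Y_T=g(X_T)$ and driver $F^i_s=G^{(i)}(s,X_s,Y_s,Z^i_s,U^i_s)$.

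\begin{prop}[{\cite{TL}, \cite[Theorem 2.1 and Proposition 2.5]{BBP}}]\label{markov}
For every generator $G$ and every $(t,x)$, BSDE$(G)$ has a unique solution. There is a function $u[G]\in\Pi_g^c$, independent of $(t,x)$, such that $Y_s=u[G](s,X^{t,x}_s)$ for $s\in[t,T]$.
\end{prop}

The family $f$ is a generator. From now on, $u:=u[f]$.

A function $\phi\in C^{1,2}([0,T]\times\R^k)$ \emph{touches $v^i$ from above} (resp.\ \emph{below}) at $(t,x)\in(0,T)\times\R^k$ if $\phi\ge v^i$ (resp.\ $\phi\le v^i$) everywhere, with equality at $(t,x)$. Suppose that $G$ does not depend on $\zeta$. A continuous $v$ is a viscosity solution of
\begin{equation}\label{local}
-\partial_tv^i-\cL v^i-G^{(i)}(t,x,v,\sigma^\top Dv^i)=0,\qquad v^i(T,\cdot)=g^i,\qquad i=1,\dots,m,
\end{equation}
if $v(T,\cdot)=g$ and $\partial_t\phi+\cL\phi+G^{(i)}(t,x,v,\sigma^\top D\phi)\ge0$ (resp.\ $\le0$) at each point where some $\phi$ touches some $v^i$ from above (resp.\ below).

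\begin{prop}[{\cite[Theorems 3.4 and 3.5]{BBP}}]\label{bbp}
Let $G$ be a generator that does not depend on $\zeta$. Suppose that for each $R$ there is a modulus of continuity $\omega_R$ with
\[
|G(t,x,y,z)-G(t,x',y,z)|\le\omega_R(|x-x'|)\qquad\text{for }|x|,|x'|\le R\text{ and all }t,y,z.
\]
Then $u[G]$ is the unique viscosity solution of \eqref{local} in $\Pi_g^c$.
\end{prop}

\begin{rem}
These two propositions are also the starting point of \cite{H}. The first defines the function $u$ that the theorem is about. The second concerns systems with no term $B_i$, where monotonicity is not an issue. In \cite{BBP} the coefficients $b,\sigma,\beta$ carry no time variable. We state the time-dependent forms used in \cite{H}; for the first, see also \cite[Proposition 2.3(ii) and Remark 2.4(i)]{HSW}. The Appendix proves the theorem without the second.
\end{rem}

\section{Estimates and identification of the jumps}
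We begin with the weighted estimate.

\begin{lemma}\label{energy}
Let $(Y,Z,U)$ have driver $F$, with $|F_s|\le\varphi_s+c(|Y_s|+|Z_s|+\|U_s\|)$ and $\E\int_t^T\varphi_s^2ds<\infty$. For every adapted, c\`adl\`ag, non-decreasing process $A\ge0$,
\[
\E\Big[A_t|Y_t|^2+\int_t^TA_s\|U_s\|^2ds\Big]\le C\,\E\Big[A_T\Big(|Y_T|^2+\int_t^T\varphi_s^2\,ds\Big)\Big],
\]
where $C$ depends only on $c$ and $T$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $A$ is bounded. It\^o's formula gives
\[
d|Y_s|^2=\big(|Z_s|^2+\|U_s\|^2-2Y_s\cdot F_s\big)ds+dM_s,
\]
where $dM_s=2Y_s\cdot Z_s\,dW_s+\int_E(2Y_{s-}\cdot U_s(e)+|U_s(e)|^2)\tilde\mu(ds,de)$. By the Burkholder--Davis--Gundy inequality, $M$ is an $H^1$ martingale. With $\kappa=1+2c+3c^2$, Young's inequality gives
\[
2|Y||F|\le\kappa|Y|^2+\varphi^2+|Z|^2+\tfrac12\|U\|^2 .
\]
Put $N_s=e^{\kappa s}|Y_s|^2$. Since $N_s\,dA_s\ge0$,
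\[
d(A_sN_s)=A_{s-}\,dN_s+N_s\,dA_s\ge A_{s-}e^{\kappa s}\Big[\big(\tfrac12\|U_s\|^2-\varphi_s^2\big)ds+dM_s\Big].
\]
Integrating over $(t,T]$ and taking expectations gives the claim, with $C=2e^{\kappa T}$.
\end{proof}

\begin{prop}\label{regular}
The function $u$ belongs to $\cU$.
\end{prop}

\begin{proof}
Let $(X,Y,Z,U)$ and $(X',Y',Z',U')$ be the solutions, for the generator $f$, from $(t,x)$ and $(t,x')$. Put $A_s=\sup_{t\le r\le s}\rho(X_r,X'_r)$. By \eqref{mom} and Cauchy--Schwarz, $\E A_T^4\le C\rho(x,x')^4$.

Apply Lemma \ref{energy} to $(Y,Z,U)$, with the weight $A$ and $\varphi_s=C(1+|X_s|^{p+1})$. Using Cauchy--Schwarz again, we get
\[
\E\int_t^TA_s^2\|U_s\|^2ds\le C\,\E\Big[A_T^2\big(1+\sup_s|X_s|^{2p+2}\big)\Big]\le C(1+|x|^{2p+2})\rho(x,x')^2,
\]
where the weight has been taken squared, $A^2$ being non-decreasing as well.

By \eqref{lip}, the triple $(Y-Y',Z-Z',U-U')$ satisfies the hypothesis of the lemma with $\varphi_s=CA_s(1+\|U_s\|)$. Also $|Y_T-Y'_T|\le CA_T$. The lemma with weight $1$ therefore gives
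\[
|u(t,x)-u(t,x')|^2\le C\,\E\Big[A_T^2+\int_t^TA_s^2\|U_s\|^2ds\Big]\le C(1+|x|^{2p+2})\rho(x,x')^2.\qedhere
\]
\end{proof}

The next lemma asks nothing of the driver, and only continuity of the function.

\begin{lemma}\label{jumps}
Let $(Y,Z,U)$ have any driver, and suppose that $Y_s=v(s,X_s)$ on $[t,T]$ with $v$ continuous. Then
\[
U_s(e)=\delta v(s,X_s)(e)\qquad d\mathbb P\otimes ds\otimes d\lambda\text{-a.e. on }\Omega\times[t,T]\times E.
\]
\end{lemma}

\begin{proof}
Almost surely, $\mu$ has at most one atom at each time, and at an atom $(s,e)$ an integral against $\tilde\mu$ jumps by the value of its integrand \cite[II.1.27]{JS}. So at every atom with $t<s\le T$,
\[
Y_s-Y_{s-}=U_s(e),\qquad X_s-X_{s-}=\beta(s,X_{s-},e).
\]
As $v$ is continuous, the c\`adl\`ag processes $Y$ and $v(\cdot,X)$ are indistinguishable, and $Y_{s-}=v(s,X_{s-})$. Hence $H_s(e)=|U_s(e)-\delta v(s,X_{s-})(e)|$ vanishes at all these atoms. The compensation formula holds for every non-negative predictable function, with no integrability condition \cite[II.1.8]{JS}. Thus
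\[
\E\int_t^T\!\!\int_EH_s(e)\lambda(de)ds=\E\int_t^T\!\!\int_EH_s(e)\mu(ds,de)=0.
\]
Finally, $X_{s-}=X_s$ for all but countably many $s$.
\end{proof}

\section{The main result}
If $v\in\cU$, then $|\delta v(t,x)(e)|\le C(1+|x|^n)(1\wedge|e|)$ for some $n$. By dominated convergence,
\begin{equation}\label{cont}
(t,x)\mapsto\delta v^i(t,x)\in L^2(\lambda)\quad\text{is continuous and of polynomial growth.}
\end{equation}
In particular $B_iv^i$ is well defined. We use the notion of solution of \cite{H}, in which $B_i$ acts on the solution and not on the test function.

\begin{defn}\label{def}
A function $v\in\cU$ is a \emph{viscosity solution} of \eqref{ipde} if $v(T,\cdot)=g$ and
\[
\partial_t\phi+\cL\phi+h^{(i)}(t,x,v,\sigma^\top D\phi,B_iv^i)\ge0\quad(\text{resp. }\le0)
\]
at each point $(t,x)$ where some $\phi$ touches some $v^i$ from above (resp.\ below).
\end{defn}

\begin{thm}[Hamad\`ene \cite{H}]\label{main}
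Under (H0)--(H2), the function $u$ belongs to $\cU$ and is the unique viscosity solution of \eqref{ipde}.
\end{thm}

\begin{proof}
For $v\in\cU$ define the frozen generator
\[
f_v^{(i)}(t,x,y,z)=f^{(i)}(t,x,y,z,\delta v^i(t,x))=h^{(i)}(t,x,y,z,B_iv^i(t,x)).
\]
It satisfies the hypotheses of Proposition \ref{bbp}, by \eqref{lip}, \eqref{cont} and the uniform continuity of $\delta v^i$ on compact sets. Definition \ref{def} says exactly that $v$ solves \eqref{local} with $G=f_v$. So, for $v\in\cU$,
\begin{equation}\label{fixed}
v\text{ is a viscosity solution of \eqref{ipde}}\iff v=u[f_v].
\end{equation}

\noindent\underline{Step 1}: Existence. By Proposition \ref{regular}, $u\in\cU$. By Lemma \ref{jumps}, the solution of BSDE$(f)$ from any $(t,x)$ has $U_s=\delta u(s,X_s)$. It therefore solves BSDE$(f_u)$ as well. Taking $s=t$ gives $u=u[f_u]$, and \eqref{fixed} applies.

\smallskip
\noindent\underline{Step 2}: Uniqueness. Let $v$ be a viscosity solution. By \eqref{fixed}, the solution of BSDE$(f_v)$ from any $(t,x)$ has $Y_s=v(s,X_s)$. By Lemma \ref{jumps} it has $U_s=\delta v(s,X_s)$. It therefore solves BSDE$(f)$ as well, and $v(t,x)=Y_t=u(t,x)$.
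\end{proof}

\section{Extensions}
Assumption (H2) was used only through the continuity of $f$ and \eqref{lip}. The same proof therefore gives the following statement, in which $f^{(i)}(t,x,v,\sigma^\top D\phi,\delta v^i)$ replaces the term $h^{(i)}$ in Definition \ref{def}.

\begin{thm}
Assume (H0) and (H1), and let the $f^{(i)}$ be any continuous functions satisfying \eqref{lip}. Then $u[f]$ is the unique viscosity solution in $\cU$ of
\[
-\partial_tu^i-\cL u^i-f^{(i)}(t,x,u,\sigma^\top Du^i,\delta u^i)=0,\qquad u^i(T,\cdot)=g^i,\qquad i=1,\dots,m.
\]
\end{thm}

This includes the non-local term $\|\delta u^i\|$ of \cite[Theorem 5.1]{H}. It also includes the terms $\int_E\gamma_i\,\Xi_i(\delta u^i)\,d\lambda$, with $\Xi_i$ Lipschitz, under the assumptions of \cite{HSW}. For these, continuity and \eqref{lip} are checked in Remark 2.2 and in the proof of Proposition 3.1 of that paper.

\appendix
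\section{Appendix: doing without Proposition \ref{bbp}}
A reader who accepts Proposition \ref{bbp} can skip this appendix. We derive Theorem \ref{main} from Section 3 by arguing on \eqref{ipde} itself. The methods are the classical ones of the monotone case \cite{BBP,J,CIL,JK,BI}. The only addition is inequality \eqref{absorb}, which takes the place of monotonicity.

\subsection*{Existence}
Let $\phi$ touch $u^i$ from above at $(t,x)$; the other case is symmetric. By Proposition \ref{regular} and \eqref{cont}, the function
$\Gamma=\partial_t\phi+\cL\phi+f^{(i)}(\cdot,\cdot,u,\sigma^\top D\phi,\delta u^i)$
is continuous. Suppose that $\Gamma(t,x)<0$. Let $\tau>t$ be the exit time of $(s,X_s)$ from a small open ball around $(t,x)$ in $(0,T)\times\R^k$ on which $\Gamma<0$.

Since $\beta$ is bounded, $S_s=\phi(s,X_s)-Y^i_s$ is bounded on $[t,\tau]$. It is non-negative, and $S_t=0$. Put $V_s=\sigma^\top D\phi(s,X_s)-Z^i_s$. It\^o's formula, Lemma \ref{jumps} and \eqref{lip} give
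\[
dS_s=\big(\Gamma(s,X_s)+\theta_s\cdot V_s\big)ds+V_s\cdot dW_s+dJ_s,
\]
where $\theta$ is progressive, $|\theta|\le L$, and $J$ is a purely discontinuous local martingale. Let $d\mathcal E_s=-\mathcal E_s\theta_s\cdot dW_s$, with $\mathcal E_t=1$. On $[t,\tau]$, the process $\mathcal E_sS_s-\int_t^s\mathcal E_r\Gamma(r,X_r)dr$ is a local martingale dominated by the integrable variable $C\sup\mathcal E$. Hence
\[
0\le\E[\mathcal E_\tau S_\tau]=\E\int_t^\tau\mathcal E_r\Gamma(r,X_r)dr<0,
\]
a contradiction.

\subsection*{Uniqueness}
Let $v$ be a second viscosity solution.

\begin{lemma}\label{diff}
Let $w=u^i-v^i$. Let $\chi\in C^2((0,T)\times\R^k)$ satisfy $\chi\ge w$, with equality at $\xi_0=(t_0,x_0)$. Put $a(e)=(\chi-w)(t_0,x_0+\beta(\xi_0,e))\ge0$. Then, at $\xi_0$,
\begin{equation}\label{gap}
\int_Ea\,d\lambda\le\partial_t\chi+\cL\chi+L\big(|u-v|+|\sigma^\top D\chi|+\|\delta w\|\big).
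\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1}: Local test functions. Let $\phi$ be smooth, with $\phi\ge u^i$ near a point $\xi\in(0,T)\times\R^k$ and equality at $\xi$. We claim that the inequality of Definition \ref{def} holds at $\xi$ with $\delta u^i$ in place of $\delta\phi$ in $\cL\phi$.

Take a smooth cutoff $0\le\eta\le1$, equal to $1$ near $\xi$ and supported where $\phi\ge u^i$. Take smooth $\phi_n$ with $u^i\le\phi_n\le u^i+1/n$. Test with $\eta\phi+(1-\eta)\phi_n$ and let $n\to\infty$, using that $\lambda(|\beta(\xi,\cdot)|>r)<\infty$ for $r>0$. The non-local integrand becomes a convex combination of $\delta\phi-\beta\cdot D\phi$ and $\delta u^i-\beta\cdot D\phi$, and both are at most $C|\beta|^2$. Shrinking the support of $\eta$ to $\xi$ and applying Fatou's lemma proves the claim. The symmetric claim holds for $v^i$ and test functions from below.

\smallskip
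\noindent\underline{Step 2}: Doubling the space variable. Adding $\nu|\xi-\xi_0|^2$ to $\chi$ changes both sides of \eqref{gap} by $O(\nu)$. So we may assume that $\xi_0$ is the only contact point. Let $I\subset(0,T)$ be a compact interval with $t_0$ in its interior, and let $\Sigma=\{|x-x_0|\le1+\sup|\beta|\}$. On $I\times\Sigma^2$ consider
\[
\Phi_\eps(t,x,y)=u^i(t,x)-v^i(t,y)-\chi(t,x)-\frac{|x-y|^2}{2\eps}.
\]
At a maximum point, $\Phi_\eps(t,x,y)\ge\Phi_\eps(t,x,x)$. This gives $|x-y|\le C\eps$, because $v\in\cU$. Also $\max\Phi_\eps\ge0$. Hence the maximum points tend to $(t_0,x_0,x_0)$ as $\eps\to0$.

For $\alpha>0$ put
\[
\bar u(\xi)=\max_{\xi'\in I\times\Sigma}\Big(u^i(\xi')-\frac{|\xi-\xi'|^2}{\alpha}\Big),\qquad
\underline v(\xi)=\min_{\xi'\in I\times\Sigma}\Big(v^i(\xi')+\frac{|\xi-\xi'|^2}{\alpha}\Big).
\]
Then $\bar u$ and $-\underline v$ are semiconvex, and $\bar u\to u^i$, $\underline v\to v^i$ uniformly on $I\times\Sigma$ as $\alpha\to0$. We use two classical facts about a function that is semiconvex near a compact convex set (\cite{J}; see also \cite[Appendix]{CIL}).
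\begin{itemize}
\item It has a second order Taylor expansion almost everywhere (Alexandrov).
\item If all its maximum points over the set are interior, then the maximum points of its perturbations by linear functions of slope at most $\alpha$ form a set of positive measure (Jensen).
\end{itemize}
Take $\eps$ small, and then $\alpha$ small. We obtain a linear function $\Lambda$ of slope at most $\alpha$ such that
\[
\Psi=\bar u(t,x)-\underline v(t,y)-\chi(t,x)-\frac{|x-y|^2}{2\eps}+\Lambda(t,x,y)
\]
attains its maximum over $I\times\Sigma^2$ at a point $(t,x,y)$ close to $(t_0,x_0,x_0)$, and such that $\bar u$ and $\underline v$ have second order expansions at $(t,x)$ and $(t,y)$.

Let $\xi_1,\xi_2$ realize $\bar u(t,x)$ and $\underline v(t,y)$. They lie within $C\sqrt\alpha$ of $(t,x)$ and $(t,y)$. Write $b_j,\sigma_j,\beta_j$ for the coefficients at $\xi_j$, and $\cL_j$ for $\cL$ with these constant coefficients. Whenever $\xi_1+\xi'\in I\times\Sigma$,
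\[
u^i(\xi_1+\xi')-u^i(\xi_1)\le\bar u((t,x)+\xi')-\bar u(t,x).
\]
So Step 1 applies at $\xi_1$ to the translated Taylor polynomial of $\bar u$ plus $\nu|\xi'|^2$. Let $\nu\to0$, and bound $\delta u^i(\xi_1)$ by the same inequality. Together with the symmetric argument for $v^i$, this gives
\[
(\partial_t+\cL_1)\bar u(t,x)+f_1\ge0\ge(\partial_t+\cL_2)\underline v(t,y)+f_2,
\]
where
\[
f_1=f^{(i)}\big(\xi_1,u(\xi_1),\sigma_1^\top D\bar u(t,x),\delta u^i(\xi_1)\big),\qquad
f_2=f^{(i)}\big(\xi_2,v(\xi_2),\sigma_2^\top D\underline v(t,y),\delta v^i(\xi_2)\big).
\]

Let $\hat\cL$ be the operator in $(x,y)\in\R^{2k}$ built like $\cL$ from the stacked coefficients $\binom{b_1}{b_2}$, $\binom{\sigma_1}{\sigma_2}$, $\binom{\beta_1}{\beta_2}$. At the maximum point, $\Psi$ has zero gradient and non-positive Hessian. Hence
\[
(\partial_t+\hat\cL)\Psi\le-\int_E\hat a\,d\lambda,\qquad\text{where}\quad
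\hat a=\Psi(t,x,y)-\Psi(t,x+\beta_1,y+\beta_2)\ge0.
\]
Expanding the left-hand side and using the two viscosity inequalities, we get
\begin{multline}\label{doubled}
\int_E\hat a\,d\lambda\le(\partial_t+\cL_1)\chi(t,x)+f_1-f_2+O(\alpha)\\
+\frac1\eps\Big[(b_1-b_2)\cdot(x-y)+\tfrac12|\sigma_1-\sigma_2|^2+\tfrac12\|\beta_1-\beta_2\|^2\Big].
\end{multline}

\noindent\underline{Step 3}: Limits. Let $\alpha\to0$ along a subsequence, so that $(t,x,y)$ tends to a maximum point $(t_\eps,x_\eps,y_\eps)$ of $\Phi_\eps$. By (H0), the last term of \eqref{doubled} has a limit of size at most $C|x_\eps-y_\eps|^2/\eps=O(\eps)$. Next let $\eps\to0$ along a subsequence for which $(x_\eps-y_\eps)/\eps$ converges, say to $\pi$.

In this iterated limit $\hat a\to a$ pointwise. The first order conditions give $D\bar u(t,x)\to\pi+D\chi(\xi_0)$ and $D\underline v(t,y)\to\pi$. By \eqref{cont}, the continuity of $f$ and \eqref{lip}, the limit of $f_1-f_2$ is at most the last term of \eqref{gap}. Fatou's lemma now gives \eqref{gap}.
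\end{proof}

Suppose that $u\ne v$. Take $\psi(x)=(1+|x|^2)^n$, with $n$ so large that $|u-v|/\psi\to0$ as $|x|\to\infty$, uniformly in $t$. By (H0) there is a constant $c$ such that $|\cL\psi|$, $|\sigma^\top D\psi|$, $\|\delta\psi\|$ and $\psi(x+\beta)$ are all at most $c\psi(x)$.

For $\kappa>0$, the quantity $t^\kappa|u^j-v^j|(t,x)/\psi(x)$ attains a maximum $M>0$ over $(j,t,x)$ at some $(i,t_0,x_0)$, with $0<t_0<T$. The proof of the lemma is unchanged if $u$ and $v$ are exchanged, so we may assume that $u^i>v^i$ there. Apply the lemma with $\chi=Mt^{-\kappa}\psi$. In particular $\int_Ea\,d\lambda<\infty$.

At $(t_0,x_0)$ we have $|u-v|\le\sqrt m\,\chi$, $\delta w=\delta\chi-a$ and $0\le a\le2c\chi$. The last bound gives
\begin{equation}\label{absorb}
L\|a\|\le L\Big(2c\chi\int_Ea\,d\lambda\Big)^{1/2}\le\int_Ea\,d\lambda+\tfrac12cL^2\chi .
\end{equation}
Insert this in \eqref{gap}, cancel $\int_Ea\,d\lambda$ and divide by $\chi$. Since $-\partial_t\chi\ge\kappa\chi/T$, we obtain
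\[
\kappa/T\le c+L(\sqrt m+2c)+\tfrac12cL^2 .
\]
This fails for large $\kappa$. Hence $u=v$.\qed

\begin{thebibliography}{99}\small
\bibitem{BR1} E. Bandini, F. Russo, Special weak Dirichlet processes and BSDEs driven by a random measure, arXiv:1512.06234.
\bibitem{BR2} E. Bandini, F. Russo, The identification problem for BSDEs driven by possibly non quasi-left-continuous random measures, arXiv:2001.09014.
\bibitem{BBP} G. Barles, R. Buckdahn, E. Pardoux, Backward stochastic differential equations and integral-partial differential equations, \emph{Stochastics Stochastics Rep.} 60 (1997), 57--83.
\bibitem{BI} G. Barles, C. Imbert, Second-order elliptic integro-differential equations: viscosity solutions' theory revisited, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 567--585.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
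\bibitem{EH} N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364, Longman, 1997.
\bibitem{FK} T. Fujiwara, H. Kunita, Stochastic differential equations of jump type and L\'evy processes in diffeomorphisms group, \emph{J. Math. Kyoto Univ.} 25 (1985), 71--106.
\bibitem{H} S. Hamad\`ene, Viscosity solutions of second order integral-partial differential equations without monotonicity condition: A new result, arXiv:1508.04669.
\bibitem{HMN} S. Hamad\`ene, M. Mnif, S. Neffati, Viscosity solution of systems of integral-partial differential equations with interconnected obstacles without monotonicity conditions and infinite L\'evy measure, arXiv:2609.16812.
\bibitem{HM} S. Hamad\`ene, M.-A. Morlais, Viscosity solutions for second order integro-differential equations without monotonicity condition: The probabilistic approach, arXiv:1411.2266.
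\bibitem{HSW} S. Hamad\`ene, H. Shi, Z. Wu, Viscosity solutions of systems of second-order integral-partial differential equations with nonlinear jump terms without monotonicity conditions under infinite L\'evy measures, arXiv:2611.40764.
\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{JK} E. R. Jakobsen, K. H. Karlsen, A ``maximum principle for semicontinuous functions'' applicable to integro-partial differential equations, \emph{NoDEA} 13 (2006), 137--165.
\bibitem{J} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, \emph{Arch. Rational Mech. Anal.} 101 (1988), 1--27.
\bibitem{S} L. Sylla, Reflected backward stochastic differential equation with jumps and viscosity solution of second order integro-differential equation without monotonicity condition: case with the measure of L\'evy infinite, arXiv:1809.02507.
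\bibitem{TL} S. Tang, X. Li, Necessary conditions for optimal control of stochastic systems with random jumps, \emph{SIAM J. Control Optim.} 32 (1994), 1447--1475.
\end{thebibliography}

\end{document}
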